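\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\kl}{\mathbf{l}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\nlie}{\mathfrak{n}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\sym}{\mathtt{sym}}

\begin{document}
\sloppy
\title[An effective Morales-Ramis-Sim\'o theorem along any solution]{Liouville integrability: an effective Morales-Ramis-Sim\'o theorem along an arbitrary solution}
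\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aparicio-Monforte, Dreyfus and Weil showed how to reduce the higher variational equations of a Hamiltonian system once the first one is reduced and abelian. They assume that the field generated by the particular solution is a $\mathcal{C}^1$-field over which rational solutions of linear differential equations can be computed. For an algebraic Hamiltonian, this confines the solution to an algebraic curve. We remove both assumptions. Along any solution, and from the same data at order one, our algorithm either proves that the system is not rationally Liouville integrable or reduces the variational equation of any prescribed order. It tests a criterion which is strictly stronger than the Morales-Ramis-Sim\'o criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be an algebraic function of $2n$ variables and let
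$$(X_H):\qquad \dot q_i=\frac{\partial H}{\partial p_i},\qquad \dot p_i=-\frac{\partial H}{\partial q_i},\qquad i=1,\dots,n,$$
be its Hamiltonian system. We call it \emph{integrable} when it has $n$ independent rational first integrals in involution. A particular solution $\phi$ generates a differential field $\kk$. Expanding the flow along $\phi$ gives linear differential systems over $\kk$, the variational equations $(\VE_p)$. By the criterion of Morales, Ramis and Sim\'o \cite{MRS}, integrability forces the Lie algebras $\glie_p$ of their differential Galois groups to be abelian.

\medskip
Aparicio-Monforte, Dreyfus and Weil \cite{ADW} made this criterion effective. Starting from a reduced form of $(\VE_1)$, they compute a reduced form of $(\VE_p)$, and hence $\glie_p$, as long as $\glie_1,\dots,\glie_{p-1}$ are abelian. They make two assumptions on the effective field $\kk$:
\begin{enumerate}
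\item[(a)] $\kk$ is a $\mathcal{C}^1$-field;
\item[(b)] an algorithm is available for the solutions in $\kk$ of linear differential equations over $\kk$.
\end{enumerate}
Dreyfus and Weil \cite{DW} later removed the abelianity hypothesis, while keeping (b) and, for convenience, (a).

Up to a finite extension, $\kk$ is the function field of the Zariski closure of the trajectory. So (a) holds only when this closure is a curve. Property (b) was established by Singer \cite{Si} for large classes of Liouvillian fields. Recent work on integration deals with transcendental Liouvillian towers \cite{CDG} and with Weierstrass-like extensions \cite{CKL}, and Combot \cite{Co} treats integrals along planar foliations up to prescribed bounds on order and degree. None of this gives a decision procedure along, say, a general trajectory of two uncoupled quintic oscillators. The difficulty is that a rational solution may have poles on invariant divisors, along which no local computation bounds the order (see \S\ref{ex1}).

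\medskip
We show that no assumption on $\kk$ is needed. Say that $\kk$ is \emph{flat} when its derivation $\partial$ belongs to a basis of pairwise commuting derivations, and that $a\in\kk$ is \emph{closed} when $a=\eta(\partial)$ for a closed $1$-form $\eta$ of $\kk$.

\begin{theorem}\label{main}
There is an algorithm with the following properties. Its input is an algebraic Hamiltonian, any non-stationary solution $\phi$ with its field $\kk$, and a gauge transformation over $\kk$ which puts $(\VE_1)$ in a reduced form $A_{1,red}$ with abelian Lie algebra. It decides the condition
\begin{center}
$(\mathrm{F})$\qquad $\kk$ is flat and the eigenvalues of $A_{1,red}$ are closed.
\end{center}
\begin{enumerate}
\item If $(\mathrm{F})$ fails, then $(X_H)$ is not integrable.
\item If $(\mathrm{F})$ holds, then for every $p$ the algorithm computes $\glie_p$ and a gauge transformation over $\kk$ which puts $(\VE_p)$ in reduced form, whether or not $\glie_2,\dots,\glie_{p-1}$ are abelian.
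\end{enumerate}
\end{theorem}

Condition $(\mathrm{F})$ always holds along an algebraic curve, where we recover the result of \cite{ADW}. In higher dimension it is an additional obstruction, and it can fail when all the $\glie_p$ are abelian.

Our strategy has two parts. First, integrability forces $\kk$ to be flat (Theorem \ref{criterion}). This is a version, along a solution, of Casale's result \cite{Ca} that the Malgrange pseudogroup of an integrable system is infinitesimally commutative. Second, flatness is enough to solve the equations $y'=\lambda y+\sum c_ib_i$ on which the reduction depends (Theorem \ref{risch}). The commuting derivations turn a ring of functions into a module over a polynomial ring. A computation of de Rham cohomology then yields either an obstruction or a new partial differential equation for $y$, and this can only happen finitely many times.

\medskip
\noindent\textbf{Structure of the paper.}
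Section 2 fixes the setting and proves the stronger integrability criterion. Section 3 solves first order equations over flat fields and deduces a reduction procedure for triangular systems. Section 4 proves Theorem \ref{main}, and shows that no data at order one are needed on a Liouville torus. Section 5 contains two examples, and Section 6 lists the questions that we leave open.

\section{The Integrability Condition along an Arbitrary Solution}

\subsection{Hamiltonian Systems and the Base Field}

Let $C\subset\mathbb{C}$ be the algebraic closure of an explicitly given finitely generated field, for instance $C=\overline{\mathbb{Q}}$. The phase space is a smooth irreducible affine variety $M$ over $C$ with \'etale coordinates $x=(q_1,\dots,q_n,p_1,\dots,p_n)$ and symplectic form $\sigma_0=\sum dq_i\wedge dp_i$. The Hamiltonian $H$ is a regular function on $M$. This covers rational and algebraic Hamiltonians away from their singularities. The system is \emph{integrable} if it has first integrals $F_1,\dots,F_n\in\mathbb{C}(M)$ which are functionally independent and in involution.

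The base field $\kk$ is an explicitly given finitely generated extension of $C$, with a derivation $\partial:a\mapsto a'$ whose field of constants is $C$. The solution is a point $\phi\in M(\kk)$ such that $\phi'=X_H(\phi)\neq0$ and $\kk$ is algebraic over $C(\phi)$. We also write $\phi$ for its vector of coordinates. Every non-stationary solution with initial condition in $M(C)$ fits this description, because then $C(\phi)\subset C((t))$. The transcendence degree of $\kk$ over $C$ is denoted by $d$.

All the rings in which we compute are countable and have decidable equality. An element which is known to exist, and is characterized by finitely many equations, can therefore be found \emph{by enumeration}.

\subsection{Variational Equations}\label{sec-ve}

Put $u=x-\phi$ and expand $(X_H)$ in powers of $u$. Modulo terms of degree greater than $p$, the monomials in $u$ of degrees $p,p-1,\dots,1$ satisfy a linear system $Y'=A_pY$ over $\kk$. This is $(\VE_p)$. The matrix $A_p$ is block lower triangular, with diagonal blocks $\sym^p(A_1),\dots,A_1$, where $A_1=DX_H(\phi)$.

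Let $\xi=(\xi_1,\dots,\xi_{2n})$ be constant indeterminates. Solving degree by degree, one constructs a formal solution of $(X_H)$,
$$\Phi=\phi+\sum_{|\alpha|\geq1}\Phi_\alpha\xi^\alpha,\qquad\text{with } J:=\frac{\partial\Phi}{\partial\xi}\ \text{ invertible},$$
such that $K_p:=\kk(\Phi_\alpha:|\alpha|\leq p)$ is a Picard-Vessiot field of $(\VE_p)$. The linear terms form a fundamental matrix of $(\VE_1)$, and the others come from variation of constants. Thus $K_{p+1}$ is generated over $K_p$ by primitives, and is a purely transcendental extension of $K_p$. The field $K:=\bigcup_pK_p$ has constants $C$, and each $K_p$ is algebraically closed in $K$. We write $G_p$ for the Galois group of $K_p/\kk$ and $\glie_p$ for its Lie algebra.

\subsection{Differential Galois Theory and Reduced Forms}\label{sec-red}

Our reference is \cite{PS}. The substitution $Z=PY$ changes the matrix $A$ of a system into $P[A]:=PAP^{-1}+P'P^{-1}$. Let $\mathcal{G}$ be a connected linear algebraic group over $C$ with $A\in\mathrm{Lie}(\mathcal{G})\otimes\kk$. Then $Y'=AY$ has a fundamental matrix $\CU$ which is a point of $\mathcal{G}$ over the Picard-Vessiot field, and the Galois group acts on $\CU$ by right multiplication as a subgroup of $\mathcal{G}$ (\cite{PS}, Proposition 1.31 and its proof). The system is \emph{in reduced form} when $\mathcal{G}$ can be chosen so that this subgroup is all of $\mathcal{G}$. This is equivalent to the definition in \cite{ADW}, and it implies that the Galois group is connected. We need two known properties (compare \cite{ACW}).

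\begin{lemma}\label{reduced}
Let $Y'=AY$ be in reduced form.
\begin{enumerate}
\item Its solutions with entries in $\kk$ are the constant vectors $c$ with $Ac=0$.
\item If $A$ is triangular with diagonal entries $\lambda_i$, then no non-zero element of $\sum\mathbb{Z}\lambda_i$ is of the form $w'/w$ with $w\in\kk^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\CU c$ has entries in $\kk$, then $\mathcal{G}$ fixes $c$, so $\CU c=c$. For (2), let $\lambda=\sum m_i\lambda_i$ and consider the character $\chi(g)=\prod g_{ii}^{m_i}$ of the triangular group $\mathcal{G}$. We have $\chi(\CU)'=\lambda\chi(\CU)$. If $\lambda=w'/w$, then $\chi(\CU)\in Cw$ is fixed by the Galois group. Hence $\chi=1$ and $\lambda=0$.
\end{proof}

\subsection{Flat Fields}

For a differential field $\kl$ with constants $C$, let $\Omega_\kl$ be the space of K\"ahler differentials of $\kl$ over $C$. The Lie derivative $\mathcal{L}_\partial$ makes it a differential module, and we call a form \emph{horizontal} when $\mathcal{L}_\partial$ kills it. If $\theta$ is horizontal, then $\theta(\partial)\in C$. The converse holds for closed forms. As in any differential module, horizontal elements which are linearly independent over $C$ remain so over $\kl$. If a module is spanned by horizontal elements, then so are its submodules.

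\begin{definition}
A field $\kl$, finitely generated over $C$ and with $\partial\neq0$, is \emph{flat} if $\Omega_\kl$ has a basis of closed horizontal forms. An element $a\in\kl$ is \emph{closed} if $a=\eta(\partial)$ for some closed $\eta\in\Omega_\kl$.
\end{definition}

When $\kk$ is flat, we choose such a basis $\omega_1,\dots,\omega_d$ with $\omega_1(\partial)=1$ and $\omega_j(\partial)=0$ for $j>1$. The dual basis $\partial_1=\partial,\partial_2,\dots,\partial_d$ consists of commuting derivations. Conversely, the dual of such a basis of derivations is closed and horizontal. The derivations which commute with $\partial$ are then the constant combinations of the $\partial_j$.

The closed elements of a flat field form a $C$-vector space, which contains the constants and the logarithmic derivatives. If $d=1$, all $1$-forms are closed, so $\kk$ is flat and all its elements are closed.

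\subsection{A Stronger Integrability Criterion}

In the next statement, connectedness of $G_1$ can always be arranged by a finite extension of $\kk$. It means that $\kk$ is algebraically closed in $K$.

\begin{theorem}\label{criterion}
Assume that $(X_H)$ is integrable and that $G_1$ is connected. Then:
\begin{enumerate}
\item $\kk$ and all the $K_p$ are flat, and $\phi^*\sigma_0=0$; in particular $d\leq n$;
\item all the $\glie_p$ are abelian;
\item the entries of any reduced form of $(\VE_p)$ over $\kk$ are closed.
\end{enumerate}
\end{theorem}

The proof rests on the following lemma. It applies the symplectic argument of \cite{MRS} and \cite{Ca} to derivations of $K$ which need not fix $\kk$.

\begin{lemma}\label{horizontal}
The space $\CH$ of horizontal forms satisfies $\Omega_K=K\otimes_C\CH$. If $(X_H)$ is integrable, then every element of $\CH$ is closed and $\phi^*\sigma_0=0$.
\end{lemma}

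\begin{proof}
Let $d_K\Phi$ be obtained by applying $d:K\to\Omega_K$ to the coefficients of $\Phi$. Both $d_K\Phi$ and $J$ satisfy $Y'=DX_H(\Phi)Y$. So the coefficients of the series $\Theta:=J^{-1}d_K\Phi$ lie in $\CH$. The coefficients of $d_K\Phi=J\Theta$ span $\Omega_K$, whence the first assertion.

Let $\mathfrak{a}$ be the space of $C$-derivations $\delta$ of $K$ such that $\theta(\delta)\in C$ for all $\theta\in\CH$. It contains the derivations dual to a basis of $\CH$. Hence a $2$-form which vanishes on $\mathfrak{a}\times\mathfrak{a}$ is zero. For $\delta\in\mathfrak{a}$, we view $Z_\delta:=\Theta(\delta)$ as a vector field in $\xi$ with coefficients in $C[[\xi]]$. Letting $\delta$ act on coefficients, we have
\begin{equation}\label{deltaZ}
\delta\Phi=Z_\delta(\Phi),\qquad\text{and hence}\qquad [\delta_1,\delta_2]\Phi=-[Z_{\delta_1},Z_{\delta_2}](\Phi).
\end{equation}

Let $\sigma=\Phi^*\sigma_0$, the differentials being taken in $\xi$ only. This form is closed and non-degenerate. Since $X_H$ preserves $\sigma_0$, we have $\sigma'=0$. So $\sigma$ has coefficients in $C[[\xi]]$, and \eqref{deltaZ} gives $\mathcal{L}_{Z_\delta}\sigma=\delta\sigma=0$.

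Now let $F_1,\dots,F_n$ be as in the definition of integrability. Extend $\partial$ and $\delta$ by $\mathbb{C}$-linearity to $\widetilde K=\mathrm{Frac}(K\otimes_C\mathbb{C})$, whose field of constants is $\mathbb{C}$. As $J$ is invertible, the $f_i:=F_i(\Phi)$ are well defined elements of $\widetilde K((\xi_1))\cdots((\xi_{2n}))$. They are independent, and in involution for $\sigma$. From $f_i'=0$ we see that the coefficients of $f_i$ are in $\mathbb{C}$, so $Z_\delta(f_i)=\delta f_i=0$. All the $Z_\delta$ thus lie in the Lagrangian subspace $\bigcap_i\ker df_i$, and
\begin{equation}\label{isotropic}
\sigma(Z_{\delta_1},Z_{\delta_2})=0\qquad\text{for all }\delta_1,\delta_2\in\mathfrak{a}.
\end{equation}
The bracket of two symplectic vector fields is, up to sign, the Hamiltonian field of their symplectic product. So $[Z_{\delta_1},Z_{\delta_2}]=0$, and $[\delta_1,\delta_2]=0$ by \eqref{deltaZ}. For $\theta\in\CH$ we get
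$$d\theta(\delta_1,\delta_2)=\delta_1(\theta(\delta_2))-\delta_2(\theta(\delta_1))-\theta([\delta_1,\delta_2])=0,$$
so $d\theta=0$. Finally, \eqref{isotropic} at $\xi=0$ reads $\sigma_0(\delta_1\phi,\delta_2\phi)=0$, so $\phi^*\sigma_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\kl$ be $\kk$ or one of the $K_p$, and let $(z_i)$ be a transcendence basis of $\kl$ over $C$. We claim that a closed form $\theta=\sum a_i\,dz_i$ with $a_i\in K$ belongs to $\Omega_\kl$. Indeed, contracting $d\theta=0$ with any $\kl$-derivation $\delta$ of $K$ gives $\delta a_i=0$. So $a_i$ is algebraic over $\kl$, and $a_i\in\kl$.

The submodule $K\Omega_\kl$ of $\Omega_K$ equals $K\otimes\CH_\kl$ for a subspace $\CH_\kl\subset\CH$. By Lemma \ref{horizontal} and the claim, $\CH_\kl$ consists of closed forms of $\Omega_\kl$. So $\kl$ is flat, and (1) follows.

The Lie algebra $\glie_p$ consists of the $\kk$-derivations of $K_p$ which commute with $\partial$ (\cite{PS}, Proposition 1.27). They commute with each other since $K_p$ is flat. This proves (2).

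For (3), let $w\in K^*$ be such that $a=w'$, respectively $a=w'/w$, lies in $\kk$. Put $\rho=dw$, respectively $\rho=dw/w$. Then $\mathcal{L}_\partial\rho=da\in\Omega_\kk$, so the class of $\rho$ in $\Omega_K/K\Omega_\kk=K\otimes(\CH/\CH_\kk)$ is horizontal. It is therefore the class of some $\theta\in\CH$. The form $\rho-\theta$ is closed, so it lies in $\Omega_\kk$ by the claim. Since $\theta(\partial)$ is constant, $a=(\rho-\theta)(\partial)+\theta(\partial)$ is closed.

Now let $A$ be a reduced form of $(\VE_p)$, with $\CU$ and $\mathcal{G}$ as in \S\ref{sec-red}. By (2), $\mathcal{G}$ is a product of multiplicative and additive groups. If $\chi$ is the projection to one factor, then $d\chi(A)$ equals $\chi(\CU)'/\chi(\CU)$ or $\chi(\CU)'$, so it is closed. The entries of $A$ are constant combinations of these elements.
\end{proof}

\section{Reduction of Triangular Systems over a Flat Field}

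In this section, $\kk$ is any flat field with constants $C$, given together with $\omega_1,\dots,\omega_d$. Our first aim is the following substitute for assumption (b).

\begin{theorem}\label{risch}
Let $\lambda=\eta(\partial)$ with $\eta$ closed, and let $b_1,\dots,b_t\in\kk$. Assume that the solutions in $\kk$ of $y'=\lambda y$ are known. Then one can compute a basis of the space of all $(y,c)\in\kk\times C^t$ such that
$$y'=\lambda y+\sum_{i=1}^tc_ib_i.$$
\end{theorem}

In our applications, either $\lambda=0$ or the homogeneous equation has no non-zero solution in $\kk$. We prove the theorem in \S\ref{sec-dim}, after two lemmas.

\subsection{Locating the Poles}

Fix a transcendence basis $z=(z_1,\dots,z_d)$ of $\kk$. By a \emph{model} we mean a ring $\CO$ with fraction field $\kk$ which is finite, free and \'etale over some $C[z,1/f]$, and such that the $\omega_j$ form a basis of $\Omega_{\CO/C}$. It is stable under the $\partial_j$. Using a primitive element and multiplying $f$ by suitable denominators, one computes a model containing any given finite subset of $\kk$. A model is \emph{simple} when it has no $\partial$-stable ideal other than $0$ and $\CO$. This property is preserved by localization.

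We use the following known fact (see \cite{FW}). Given closed regular $1$-forms $\omega_j$ on a smooth affine variety $U$, there are a connected commutative algebraic group $\mathbb{G}$ and a morphism $\alpha:U\to\mathbb{G}$ such that each $\omega_j$ is the pull-back of an invariant form. Indeed, the map from $U$ to its semi-abelian Albanese variety lifts to the universal vector extension, whose invariant forms represent all of $H^1_{dR}(U)$. The remaining exact forms come from additive factors.

\begin{lemma}\label{simple}
One can compute a simple model containing any given finite subset of $\kk$. If $\CO$ is a simple model and $y\in\kk$ satisfies $y'=\lambda y+b$ with $\lambda,b\in\CO$, then $y\in\CO$.
\end{lemma}

\begin{proof}
Start from a model $\CO_0$ containing the given set, with spectrum $U_0$. A group $\mathbb{G}$, a morphism $\alpha:U_0\to\mathbb{G}$ and invariant forms as above are described by finitely many charts and formulas, and the required identities can be checked by elimination. We find them by enumeration. Let $\Lambda\subset\CO_0$ be the finite dimensional space of the functions $(\alpha^*\nu)(\partial)$, where $\nu$ runs over the invariant $1$-forms of $\mathbb{G}$. Let $\Delta$ be the Wronskian of a basis of $\Lambda$. It is non-zero because the constants of $\kk$ are $C$. It suffices to show that $\CO_0[1/\Delta]$ is a simple differential ring. The argument is in the spirit of Ax \cite{Ax}.

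Otherwise, a maximal $\partial$-stable ideal defines a proper irreducible subvariety $W$ of $\{\Delta\neq0\}$, to which $\partial$ is tangent, and the constants of $C(W)$ are $C$ (\cite{PS}, Lemma 1.17). The $d$ horizontal forms $\omega_j|_W$ are dependent over $C(W)$, hence over $C$. So there is an invariant form $\nu$ such that $\alpha^*\nu$ is non-zero but restricts to zero on $W$.

Let $\mathbb{B}\subset\mathbb{G}$ be the connected algebraic subgroup generated by $\alpha(W)-\alpha(W)$. For large $m$, it is the image of the map $W^{2m}\to\mathbb{G}$, $(w_i)\mapsto\sum(-1)^i\alpha(w_i)$. This map pulls $\nu$ back to zero. Hence $\nu|_{\mathbb{B}}=0$, and $\nu$ comes from $\mathbb{G}/\mathbb{B}$. The induced map $\beta:U_0\to\mathbb{G}/\mathbb{B}$ is therefore non-constant, whereas it is constant on $W$.

Since the constants of $\kk$ are $C$, we have $d\beta(\partial)\neq0$. Choose an invariant form $\bar\nu$ on $\mathbb{G}/\mathbb{B}$ with $g:=(\beta^*\bar\nu)(\partial)\neq0$. Then $g\in\Lambda$, and $g$ vanishes on $W$, as do $g',g'',\dots$. So $\Delta$ vanishes on $W$, a contradiction.

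For the last assertion, the ideal $\{a\in\CO: ay\in\CO\}$ is non-zero, and it is $\partial$-stable because $a'y=(ay)'-\lambda ay-ab$. So it contains $1$.
\end{proof}

\subsection{A Torsion Test}

We rely on the following result of algorithmic $D$-module theory.

\begin{proposition}[Oaku, Takayama, Walther]\label{derham}
Let $L$ be an explicitly given finitely generated extension of $C$. Let $\mathcal{E}$ be a free $L[z,1/f]$-module of finite rank with an integrable $L$-linear connection. Its de Rham cohomology is finite dimensional. Given finitely many cocycles, one can compute the $L$-linear relations between their classes.
\end{proposition}

Here is how this follows from the published algorithms. We may extend $L$ to its algebraic closure. Clearing denominators in the connection gives a finitely presented module over the Weyl algebra, holonomic outside $f=0$, whose localization is $\mathcal{E}$. The algorithm of \cite{OTW} returns explicit generators and relations for the holonomic module $\mathcal{E}$. The restriction algorithm of \cite{OT}, applied to the Fourier transform, returns a free resolution and a finite dimensional truncated complex which computes the cohomology. The double complex comparing this resolution with the de Rham complex then gives cocycles which form a basis of the cohomology, as in \cite{Wa}. The expression of a given cocycle in this basis, modulo a coboundary, is found by enumeration.

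\medskip
Let $\CO$ be a model on which $\eta$ is regular. Since $\eta$ is closed, the operators $\partial_j-\eta(\partial_j)$ commute. We make $\CO$ a module over $R:=C[s_1,\dots,s_d]$ by setting
$$s_j\cdot y:=\partial_jy-\eta(\partial_j)\,y.$$
In particular $s_1\cdot y=y'-\lambda y$. Let $1\leq r\leq d$ and $R_0:=C[s_{r+1},\dots,s_d]$. For $i\leq r$, let $\Pi_i\in R_0[s_i]$ be monic of positive degree in $s_i$. Consider the Koszul cohomology module
$$H^1(\Pi):=\frac{\{w\in\CO^r:\ \Pi_iw_j=\Pi_jw_i\text{ for all }i,j\}}{\{(\Pi_1y,\dots,\Pi_ry):\ y\in\CO\}}.$$
A class is \emph{torsion} when it is killed by a non-zero element of $R_0$. For $r=d$, this means that it is zero.

\begin{lemma}\label{torsion}
Given a finite dimensional $C$-vector space of cocycles, one can compute the subspace of those whose class in $H^1(\Pi)$ is torsion.
\end{lemma}

\begin{proof}
Let $L=\mathrm{Frac}(R_0)$ and $\CN=L\otimes_{R_0}R/(\Pi_1,\dots,\Pi_r)$. This $R$-module has finite dimension over $L$. The $\Pi_i$ form a regular sequence, so their Koszul complex $\mathcal{K}$ is a free resolution of $R/(\Pi)$, and $H^1(\Pi)=\Tor^R_{r-1}(\CO,R/(\Pi))$. Since $\Tor$ commutes with localization, the torsion classes form the kernel of
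\begin{equation}\label{tor}
\Tor^R_{r-1}(\CO,R/(\Pi))\longrightarrow\Tor^R_{r-1}(\CO,\CN).
\end{equation}

Put $\nabla_j=s_j\otimes1-1\otimes s_j$ for $j=1,\dots,d$. The Koszul complex $\mathcal{K}'$ of the $\nabla_j$ on $R\otimes_C\CN$ is the standard free resolution of $\CN$, with $R$ acting on the left factor. The complex $\CO\otimes_R\mathcal{K}'$ is the Koszul complex of the $\nabla_j$ on $\mathcal{E}:=\CO\otimes_C\CN$. On $\mathcal{E}$, the $\nabla_j$ are $L$-linear, they commute, and $\nabla_j(ae)=\partial_j(a)e+a\nabla_je$ for $a\in\CO$. So $\sum\omega_j\nabla_j$ is an integrable connection. As the $\omega_j$ are closed, its de Rham complex is $\CO\otimes_R\mathcal{K}'$ with the degrees reversed. The target of \eqref{tor} is thus $H^{d-r+1}_{dR}(\mathcal{E})$. Moreover $\mathcal{E}$ is free of finite rank over $L[z,1/f]$, and its de Rham complex over this ring is the same because $\CO$ is \'etale.

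Lift $R/(\Pi)\to\CN$ to a morphism of complexes $\mathcal{K}\to\mathcal{K}'$. This requires finitely many preimages, which we find by enumeration. After tensoring with $\CO$, this morphism induces \eqref{tor} and sends the given cocycles to explicit de Rham cocycles. Proposition \ref{derham} gives linear equations over $L$ for the combinations which are coboundaries. We obtain their solutions over $C$ by clearing denominators and comparing coefficients of monomials in $s_{r+1},\dots,s_d$.
\end{proof}

\subsection{Decreasing the Dimension of the Annihilator}\label{sec-dim}

The elements of the ideals $I$ below are telescopers with constant coefficients, of the kind considered in \cite{Co} for planar foliations. Lemma \ref{torsion} takes the place of an a priori bound on them.

\begin{proof}[Proof of Theorem \ref{risch}]
Take a simple model $\CO$ which contains the $b_i$ and the $\eta(\partial_j)$. By Lemma \ref{simple}, all the solutions $y$ lie in $\CO$. Write $b(c)=\sum c_ib_i$ and
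$$\Sigma_0:=\{c\in C^t:\ b(c)\in s_1\CO\}.$$
It is enough to compute $\Sigma_0$, since a solution for each vector of a basis is then found by enumeration.

Let $\Sigma\subset C^t$ be a subspace and $I\subset R$ an ideal. Call the pair $(\Sigma,I)$ \emph{admissible} if
$$\Sigma_0\subset\Sigma,\qquad s_1\in I,\qquad I\cdot b(\Sigma)\subset s_1\CO.$$
The pair $(C^t,(s_1))$ is admissible. If $(\Sigma,R)$ is admissible, then $\Sigma=\Sigma_0$. From an admissible pair with $I\neq R$, we will compute another one for which $\dim R/I$ is smaller, the zero ring having dimension $-1$. So $\Sigma_0$ is reached in at most $d$ steps.

Write $\dim R/I=d-r$. By Noether normalization, after a linear change of $s_2,\dots,s_d$, and the same change of $\partial_2,\dots,\partial_d$, the ring $R/I$ is finite over $R_0=C[s_{r+1},\dots,s_d]$. Put $\Pi_1=s_1$. For $2\leq i\leq r$, compute $\Pi_i\in I\cap R_0[s_i]$, monic in $s_i$. Let
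$$\mathcal{Z}:=\{(c,w)\in\Sigma\times\CO^r:\ w_1=b(c),\ \ \Pi_iw_j=\Pi_jw_i\text{ for all }i,j\}.$$
The conditions with $j=1$ read $s_1w_i=\Pi_ib(c)$. By admissibility, they have solutions for each $c\in\Sigma$, and we find some by enumeration for $c$ in a basis of $\Sigma$. They are unique modulo the known space $\ker s_1$, which has dimension at most one. The other conditions are linear. Hence $\mathcal{Z}$ is finite dimensional and computable.

By Lemma \ref{torsion}, we can compute the subspace $\mathcal{Z}'\subset\mathcal{Z}$ on which the class of $w$ is torsion. Let $\Sigma'$ be its projection to $\Sigma$. If $b(c)=s_1y$, then $(c,(\Pi_1y,\dots,\Pi_ry))\in\mathcal{Z}'$. So $\Sigma_0\subset\Sigma'$.

There is a non-zero $Q\in R_0$ such that $Qw$ is a coboundary for all $(c,w)\in\mathcal{Z}'$. Taking first components gives $Q\cdot b(\Sigma')\subset s_1\CO$. We find a non-zero $Q$ with this last property, together with preimages under $s_1$, by enumeration. As $s_1\CO$ is an $R$-submodule, the pair $(\Sigma',I+(Q))$ is admissible. The ring $R/(I+(Q))$ is finite over $R_0/(Q)$, so its dimension is less than $d-r$.
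\end{proof}

\subsection{The Reduction Procedure}\label{sec-proc}

Let $A=S+N$ be a matrix over $\kk$, where $S=\mathrm{diag}(\mu_1,\dots,\mu_m)$ and $N$ is strictly lower triangular. Put $\Gamma=\sum\mathbb{Z}\mu_i$, and assume:
\begin{equation}\label{hyp}
\text{the $\mu_i$ are closed, and no non-zero $\lambda\in\Gamma$ is a logarithmic derivative in $\kk$.}
\end{equation}
Then Theorem \ref{risch} applies to every $\lambda\in\Gamma$. Let $T$ be the diagonal torus defined by the equations $\prod t_i^{a_i}=1$, for all $a\in\mathbb{Z}^m$ with $\sum a_i\mu_i=0$. Let $\tlie$ be its Lie algebra. We have $S\in\tlie\otimes\kk$, and $\chi\mapsto d\chi(S)$ identifies the character group of $T$ with $\Gamma$. Conjugation by $T$ grades the constant matrices by $\Gamma$: a matrix $E$ has weight $\lambda$ when $[S,E]=\lambda E$.

We maintain a graded Lie algebra $\nlie$ of strictly lower triangular constant matrices such that $N\in\nlie\otimes\kk$, starting with all such matrices. Let $\nlie^*_\lambda$ be the space of linear forms on $\nlie$ which vanish on $[\nlie,\nlie]$ and on the weight spaces other than that of $\lambda$. With Theorem \ref{risch}, we decide whether there are a weight $\lambda$, a non-zero $\ell\in\nlie_\lambda^*$ and $y\in\kk$ such that
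\begin{equation}\label{step}
y'=\lambda y+\ell(N).
\end{equation}
If there are none, we stop. Otherwise, choose $E\in\nlie$ of weight $\lambda$ with $\ell(E)=1$. Then
$$\exp(-yE)[A]\equiv S+N+(\lambda y-y')E\quad\bmod\ [\nlie,\nlie]\otimes\kk .$$
So the new matrix has diagonal $S$, and $\ell$ kills its off-diagonal part. We replace $A$ by this matrix and $\nlie$ by the graded ideal $\ker\ell$, and we repeat. The dimension of $\nlie$ drops at each step.

\begin{theorem}\label{reduction}
When this procedure stops, the system is in reduced form, and the Lie algebra of its Galois group is $\tlie\oplus\nlie$.
\end{theorem}

\begin{proof}
We follow Kovacic's treatment of solvable groups \cite{Ko}, which needs no $\mathcal{C}^1$ hypothesis. Let $\mathcal{G}=\exp(\nlie)\,T$. Take a fundamental matrix $\CU$ in $\mathcal{G}$, and let $G\subset\mathcal{G}$ be the Galois group. If a character $\chi$ of $T$ is trivial on the image of $G$, then $\chi(\CU)\in\kk$ has logarithmic derivative $d\chi(S)$, so $\chi=1$ by \eqref{hyp}. Hence $G$ maps onto $T$, and so contains a maximal torus of $\mathcal{G}$. After multiplying $\CU$ on the right by an element of $\mathcal{G}$, we have $T\subset G$. Then $G=\exp(\mathfrak{u})\,T$ for a graded subalgebra $\mathfrak{u}\subset\nlie$.

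Suppose that $\mathfrak{u}\neq\nlie$. As $\nlie$ is nilpotent, $\mathfrak{u}+[\nlie,\nlie]\neq\nlie$. So, for some weight $\lambda=d\chi(S)$, there is a non-zero $\ell\in\nlie_\lambda^*$ which vanishes on $\mathfrak{u}$. The formula
$$\rho(\exp(E)\,\tau)=\begin{pmatrix}\chi(\tau)&\ell(E)\\0&1\end{pmatrix},\qquad E\in\nlie,\ \tau\in T,$$
defines a representation of $\mathcal{G}$ in which $G$ is diagonal. The upper right entry $y$ of $\rho(\CU)$ is therefore fixed by $G$, so $y\in\kk$. From $\rho(\CU)'=d\rho(A)\rho(\CU)$ we see that $y$ satisfies \eqref{step}. This contradicts the stopping rule. Hence $G=\mathcal{G}$.
\end{proof}

\section{Back to the Variational Equations}

\subsection{Deciding Condition (F)}

\begin{lemma}\label{tests}
\begin{enumerate}
\item Given $P_1$ over $\kk$ such that $A_{1,red}=P_1[A_1]$ is in reduced form, one can decide whether $\kk$ is flat and, if so, compute $\omega_1,\dots,\omega_d$.
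\item Given these forms, one can decide whether $a\in\kk$ is closed and, if so, compute a closed $\eta$ with $\eta(\partial)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\delta\mapsto\delta\phi$ identifies the $C$-derivations of $\kk$ with a computable subspace $\mathcal{T}\subset\kk^{2n}$ of dimension $d$. We have $(\delta\phi)'-A_1\,\delta\phi=[\partial,\delta]\phi$. So the derivations which commute with $\partial$ correspond to the solutions of $(\VE_1)$ lying in $\mathcal{T}$. By Lemma \ref{reduced}, these are the vectors $P_1^{-1}c\in\mathcal{T}$ with $c\in C^{2n}$ and $A_{1,red}\,c=0$, and linear algebra gives a basis of them. The field is flat exactly when this basis has $d$ elements and the corresponding derivations commute.

(2) The element $a$ is closed if and only if $\eta=a\omega_1+\sum_{j\geq2}a_j\omega_j$ is closed for some $a_j\in\kk$. This requires $a_j'=\partial_ja$, and we solve these equations by Theorem \ref{risch} with $\lambda=0$. Their solutions are unique up to constants, which do not affect $d\eta$. It remains to test $d\eta=0$.
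\end{proof}

\subsection{The Effective Criterion}

\begin{proof}[Proof of Theorem \ref{main}]
The matrix $A_{1,red}$ is a linear combination of commuting constant matrices. After a constant change of basis, it is lower triangular, with eigenvalues $\lambda_1,\dots,\lambda_{2n}\in\kk$ on the diagonal. Lemma \ref{tests} decides $(\mathrm{F})$. The group $G_1$ is connected, so Theorem \ref{criterion} gives assertion (1).

Assume $(\mathrm{F})$. Apply to $A_p$ the block diagonal gauge transformation with blocks $\mathrm{Sym}^p(P_1),\dots,P_1$. The diagonal blocks become the $\sym^j(A_{1,red})$. Order the monomials $u^\alpha$ of each degree by increasing $\sum i\alpha_i$. The whole matrix is then lower triangular, with diagonal entries $\sum\alpha_i\lambda_i$. Hypothesis \eqref{hyp} follows from $(\mathrm{F})$ and Lemma \ref{reduced}. Theorem \ref{reduction} gives assertion (2).
\end{proof}

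Once $(\VE_p)$ is reduced, we can test both whether $\glie_p$ is abelian and, by Lemma \ref{tests}, whether the entries are closed. If either test fails, the system is not integrable. The second test also controls the growth of the Galois groups, a question raised in the conclusion of \cite{ADW}.

\begin{corollary}
Assume $(\mathrm{F})$, and let $U$ be the spectrum of a simple model $\CO$ on which $\phi$, $P_1$ and $P_1^{-1}$ are regular. If both tests succeed at order $p$, then
$$\dim\glie_p\leq\dim\glie_1+\dim H^1_{dR}(U).$$
In particular, for an integrable system, the sequence $(K_p)$ is stationary.
\end{corollary}

\begin{proof}
By Lemma \ref{simple}, all the matrices in the procedure of \S\ref{sec-proc} have entries in $\CO$. At the end $\glie_p=\tlie\oplus\nlie$. The torus $T$ is a quotient of $G_1$, so $\dim\tlie\leq\dim\glie_1$. Since $\glie_p$ is abelian, $\nlie^*_0$ is the whole dual of $\nlie$. By the stopping rule, $\ell\mapsto\ell(N)$ embeds it in $\CO/\partial\CO$. Each $a=\ell(N)$ equals $\eta(\partial)$ for a closed form $\eta$. This form is regular on $U$ by Lemma \ref{simple}, because $\eta(\partial_j)'=\partial_ja\in\CO$. So the image of our embedding lies in that of the map $H^1_{dR}(U)\to\CO/\partial\CO$, $\eta\mapsto\eta(\partial)$. This proves the inequality. The last assertion follows because $K_{p+1}/K_p$ is purely transcendental.
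\end{proof}

\subsection{Solutions on a Liouville Torus}

By Theorem \ref{criterion}, the largest transcendence degree compatible with integrability is $d=n$. In that case the procedure reduces the first variational equation too.

\begin{corollary}\label{torus}
Assume that $d=n$, that $\phi^*\sigma_0=0$, and that a basis of commuting derivations $\partial_1=\partial,\partial_2,\dots,\partial_n$ of $\kk$ is given. Then, with no further data, one can put each $(\VE_p)$, $p\geq1$, in reduced form over $\kk$.
\end{corollary}

\begin{proof}
The vectors $v_j=\partial_j\phi$ are solutions of $(\VE_1)$ and span a Lagrangian subspace of $\kk^{2n}$. Complete them to a symplectic basis $(v_1^*,\dots,v_n^*,v_1,\dots,v_n)$. The coordinate of a solution $Y$ on $v_j^*$ is $\pm\sigma_0(v_j,Y)$, which is constant. So the matrix of $(\VE_1)$ in this basis is strictly lower triangular. As above, the same then holds for $(\VE_p)$, and Theorem \ref{reduction} applies with $\Gamma=0$.
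\end{proof}

This covers every trajectory which is Zariski dense in a component of a regular level set of an integrable Hamiltonian $H_0$, and every $H$ such that $H-H_0$ vanishes to second order on that component. The Hamiltonian fields of the first integrals of $H_0$ provide the commuting derivations.

\section{Two Examples}

\subsection{Two Quintic Oscillators}\label{ex1}

Let $H_i=\frac12(p_i^2+q_i^5)$ and $H=H_1+H_2+(H_1-\frac12)^2\,V$, where $V$ is any polynomial. The level $H_1=H_2=\frac12$ is invariant. It is an open subset of $\mathcal{X}\times\mathcal{X}$, where $\mathcal{X}$ is the genus two curve $p^2=1-q^5$. Its function field $\kk$ is flat, with
$$\omega_1=\frac{dq_1}{p_1},\qquad\omega_2=\frac{dq_2}{p_2}-\frac{dq_1}{p_1}.$$
The form $\omega_2$ comes from the Jacobian of $\mathcal{X}$, which is simple, through the difference map. It vanishes on every invariant curve. As in the proof of Lemma \ref{simple}, such a curve is contracted by the difference map, so it is the diagonal. In particular, there is no non-constant rational first integral on this level, and the constants of $\kk$ are $C$.

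The field $\kk$ is not a $\mathcal{C}^1$-field. Moreover, the local primitive $\zeta$ of $\omega_2$ which vanishes on the diagonal satisfies $\zeta'=0$. Adding $\zeta^{-m}$ to a formal solution of $y'=b$ gives another one, so expansions along the diagonal cannot bound the order of a pole.

Corollary \ref{torus} nevertheless reduces all the $(\VE_p)$, for every $V$. In Lemma \ref{simple}, one may take for $\mathbb{G}$ the square of the Jacobian. Then $\Lambda$ is spanned by $1,q_1,q_2$, and $\Delta=\frac52(q_1^4p_2-q_2^4p_1)$, which does vanish on the diagonal.

\subsection{An Obstruction which the Galois Groups Miss}

Let
$$H=q_1p_1+\sqrt2\,q_2p_2+\lambda(q_1,q_2)\,q_3p_3,\qquad\lambda=\frac1{1+q_1+q_2}.$$
Take the solution $q_1=e^t$, $q_2=e^{\sqrt2t}$ whose other coordinates vanish. The field $\kk=C(q_1,q_2)$ is flat, and $(\VE_1)$ is equivalent to the system with matrix $\mathrm{diag}(0,0,\lambda,0,0,-\lambda)$.

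Along any solution, $q_3p_3$ is constant, and
$$q_3'=\lambda q_3,\qquad p_3'=-\lambda p_3,\qquad (q_ip_i)'=-q_3p_3\,q_i\frac{\partial\lambda}{\partial q_i}\quad(i=1,2).$$
Substitute $(1+\xi_1)e^t$ and $(1+\xi_2)e^{\sqrt2t}$ for $q_1$ and $q_2$, and expand in $\xi$. We see that each $K_p$ lies in a Picard-Vessiot extension generated by $\exp\int\lambda$ and by primitives of elements of $\kk$. So \emph{all the $\glie_p$ are abelian}.

However, $\lambda$ is not closed. Suppose that $\lambda=\eta(\partial)$ with $d\eta=0$, and put $g=1+q_1+q_2$. Near a general point of the line $g=0$, we can write $\eta=c\,dg/g+dh$ with $c$ constant and $h$ meromorphic. There $g'=q_1+\sqrt2\,q_2\neq0$. If $h$ had a pole, then $\lambda$ would have a multiple pole. So $h$ is holomorphic, and $c\,(q_1+\sqrt2\,q_2)=1$ on the line, which is impossible.

Consequently no non-zero multiple of $\lambda$ is a logarithmic derivative, so the above form of $(\VE_1)$ is reduced. Condition $(\mathrm{F})$ fails, and $H$ is not integrable.

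\section{Conclusion}

The reduction method of \cite{ADW} can be used along every solution of an algebraic Hamiltonian system. The only situations in which our procedure does not return a reduced form are those in which the system is proved not to be integrable.

Some limits should be kept in mind. As in the main theorem of \cite{ADW}, the reduced form at order one is part of the input, except in Corollary \ref{torus}; we do not know how to compute it over an arbitrary field $\kk$. When $(\mathrm{F})$ fails, we exclude rational first integrals but do not compute the $\glie_p$. The procedure uses enumeration and Gr\"obner bases in Weyl algebras, and we make no claim about its complexity. Finally, it works one order at a time and gives no bound on the order at which an obstruction appears.

\begin{thebibliography}{AMCW13}

\bibitem[AMCW13]{ACW} A.~Aparicio-Monforte, E.~Compoint and J.-A.~Weil, \emph{A characterization of reduced forms of linear differential systems}, J. Pure Appl. Algebra \textbf{217} (2013), 1504--1516.

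\bibitem[AMDW16]{ADW} A.~Aparicio-Monforte, T.~Dreyfus and J.-A.~Weil, \emph{Liouville integrability: an effective Morales-Ramis-Sim\'o theorem}, J. Symbolic Comput. \textbf{74} (2016), 537--560.

\bibitem[Ax72]{Ax} J.~Ax, \emph{Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972), 1195--1204.

\bibitem[Cas09]{Ca} G.~Casale, \emph{Morales-Ramis theorems via Malgrange pseudogroup}, Ann. Inst. Fourier \textbf{59} (2009), 2593--2610.

\bibitem[CDG+26]{CDG} S.~Chen, H.~Du, Y.~Gao, H.~Huang, W.~Li and Z.~Li, \emph{Complete reduction for derivatives in a transcendental Liouvillian extension}, arXiv:2602.03592.

\bibitem[CKL+26]{CKL} S.~Chen, M.~Kauers, W.~Li, X.~Li and D.~Masser, \emph{Symbolic integration in Weierstrass-like extensions}, arXiv:2602.06873.

\bibitem[Com23]{Co} T.~Combot, \emph{Symbolic integration on planar differential foliations}, arXiv:2306.12573.

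\bibitem[DW22]{DW} T.~Dreyfus and J.-A.~Weil, \emph{Computing the Lie algebra of the differential Galois group: the reducible case}, J. Symbolic Comput. \textbf{112} (2022), 122--163.

\bibitem[FW84]{FW} G.~Faltings and G.~W\"ustholz, \emph{Einbettungen kommutativer algebraischer Gruppen und einige ihrer Eigenschaften}, J. Reine Angew. Math. \textbf{354} (1984), 175--205.

\bibitem[Kov69]{Ko} J.~Kovacic, \emph{The inverse problem in the Galois theory of differential fields}, Ann. of Math. \textbf{89} (1969), 583--608.

\bibitem[MRS07]{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 845--884.

\bibitem[OT01]{OT} T.~Oaku and N.~Takayama, \emph{Algorithms for $D$-modules: restriction, tensor product, localization, and local cohomology groups}, J. Pure Appl. Algebra \textbf{156} (2001), 267--308.

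\bibitem[OTW00]{OTW} T.~Oaku, N.~Takayama and U.~Walther, \emph{A localization algorithm for $D$-modules}, J. Symbolic Comput. \textbf{29} (2000), 721--728.

\bibitem[PS03]{PS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem[Sin91]{Si} M.~F.~Singer, \emph{Liouvillian solutions of linear differential equations with Liouvillian coefficients}, J. Symbolic Comput. \textbf{11} (1991), 251--273.

\bibitem[Wal01]{Wa} U.~Walther, \emph{Computing the cup product structure for complements of complex affine varieties}, J. Pure Appl. Algebra \textbf{164} (2001), 247--273.

\end{thebibliography}
\end{document}
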